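\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\lra}{\longrightarrow}
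\newcommand{\dv}[1]{{\langle #1\rangle}}
\newcommand{\Dan}[1]{\cD^{\rm an}(\bbG(#1)^\circ)}

\begin{document}

\title[Gauss norms and distribution algebras]{Gauss norms of differential operators on $\bbP^1$ and analytic distribution algebras for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives short proofs of the two theorems of D.~Patel, T.~Schmidt and M.~Strauch \cite{PSS} which compare analytic distribution algebras of $\GL_2$ with arithmetic differential operators on models of the projective line.

Let $\bbG(n)^\circ$ be the rigid-analytic group over $\Qp$ of $2\times 2$ matrices $g$ such that all entries of $g-1$ have absolute value $<p^{-n}$. Let $\Dan{n}=\cO(\bbG(n)^\circ)'_b$ be its distribution algebra in the sense of M.~Emerton \cite{Em}. A subscript $\theta_0$ denotes reduction at the trivial infinitesimal character. Let $\frX$ be the $p$-adic completion of $\bbX=\bbP^1_\Zp$, with P.~Berthelot's sheaf $\sD^\dagger_{\frX,\bbQ}$.

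\vskip8pt

\noindent{\bf Theorem 1.} (Thm.~\ref{thm-0}) {\it The action of $\GL_2$ on $\bbX$ induces an isomorphism of topological $\Qp$-algebras}
\[
\Dan{0}_{\theta_0}\;\simeq\;H^0(\frX,\sD^\dagger_{\frX,\bbQ}).
\]

We also obtain the statement at each finite level $m$, with the explicit annihilator $p^m$ for the integral cokernel.

Put $\bbX_0=\bbX$, and let $\bbX_{n+1}$ be the blow-up of $\bbX_n$ in the smooth $\Fp$-points of its special fiber. Let $\cD^{(m)}_{\bbX_n}$ be the sheaf of logarithmic differential operators of level $m$ on $\bbX_n$.

\vskip8pt

\noindent{\bf Theorem 2.} (Thm.~\ref{thm-n}) {\it For $n\ge0$ and $n'=\lfloor n\frac{p-1}{p+1}\rfloor$ there are natural injective algebra homomorphisms}
\[
\Dan{n}_{\theta_0}\;\hra\;\varinjlim_m H^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge_\bbQ\;\hra\;\Dan{n'}_{\theta_0}.
\]

A few more lines show that $n'$ can be replaced by $n-1$ if $p$ is odd and $n\ge1$, and by $n-2$ if $p=2$ and $n\ge2$, cf.~\ref{sharper}. This improvement appears to be new.

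The proofs in \cite{PSS} go through the graded objects of the order filtration. For Theorem~1 they use the cohomology of the graded pieces, a finite generation statement checked case by case, the Beilinson--Bernstein theorem, and a comparison result of C.~Huyghe \cite{Hu}. For Theorem~2 they use an affine covering of $\bbX_n$, the direct images of the powers of the logarithmic tangent sheaf, and an induction on the order. Theorem~1 is now known for all split reductive groups \cite{HS2} and with congruence levels \cite{PSS3,HPSS}, again by cohomological methods. For level zero see \cite{AW}.

Our argument is special to $\bbP^1$, and replaces the steps just listed by two observations. The first is that the map from the enveloping algebra to the global operators has an explicit section. Indeed, the grading by torus weights shows at once that the operators $x^j\partial_x^{j+k}$ and their analogues in $y=1/x$ form a basis, and $x^j\partial_x^{j+k}=j!\binom{x\partial_x}{j}\partial_x^k$. At level $m$ the denominators of this section divide $p^m$. The second is that Theorem~2 then amounts to an inequality between Gauss norms. To prove it one needs to look at only one coefficient of an operator, namely the last one at which the norm is attained. Modulo $p$, this coefficient transforms like a principal symbol, so no induction is needed.

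Several ingredients come from earlier work. Section~\ref{dist} is known material, included with proofs: the lattices are those of \cite[sec.~2]{PSS}, the passage to the limit is as in \cite[5.2.6]{Em}, and the interpretation by invariant operators and the noetherian property are in \cite{HS1}. The operators in our basis are used in \cite[sec.~2.3]{PSS2}, where one also finds a coefficientwise description of the logarithmic operators on $\bbX_1$. In characteristic $p$, global divided power operators on $\bbP^1$ were studied by S.~P.~Smith \cite{Sm}. The rings $A^{(m)}_n$ below are the global operators of congruence level $n$ of \cite{PSS3,HPSS}. Finally, the idea of playing the degree $2d$ of a symbol against the $p+1$ points of $\bbP^1(\Fp)$ is taken from \cite[sec.~5.1]{PSS}. No result of these papers is assumed.

\vskip8pt

\noindent{\bf Notation.} We put $\bbN=\bbZ_{\ge0}$ and $|\nu|=\sum\nu_i$ for $\nu\in\bbN^r$. The absolute value on $\Qp$ satisfies $|p|=p^{-1}$. For a (Laurent) polynomial $g$ over $\Qp$, the Gauss norm $|g|$ is the largest absolute value of its coefficients. For a $\Zp$-module $M$, we write $\widehat M$ or $M^\wedge$ for the $p$-adic completion, and $\widehat M_\bbQ=\widehat M\otimes\bbQ$. Inductive limits of Banach spaces carry the locally convex inductive limit topology.

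\section{Distribution algebras of the groups $\bbG(n)^\circ$}\label{dist}

\subsection{Partial divided powers}
Fix $m\in\bbN$, and put $q_d=\lfloor d/p^m\rfloor$ and $\partial^{\dv d}=\frac{q_d!}{d!}\partial^d$. From \cite[sec.~2.2]{Be} we need only the local description of the operators of level $m$. On a smooth $\Zp$-scheme $Y$ they form a sheaf of subrings $\cD^{(m)}_Y\subset\cD_Y\otimes\bbQ$. For any system of local coordinates $t_i$, this sheaf is the free left $\cO_Y$-module on the operators $\partial_t^{\dv\nu}=\prod_i\partial_{t_i}^{\dv{\nu_i}}$.

In one variable we have
\begin{equation}\label{identities}
q_d!\binom{t\partial_t}{d}=t^d\partial_t^{\dv d},\qquad
\partial_t^{\dv j}\partial_t^{\dv k}=c_{j,k}\,\partial_t^{\dv{j+k}},
\end{equation}
where $c_{j,k}=\binom{j+k}{j}\frac{q_j!\,q_k!}{q_{j+k}!}$. (Test the first identity on powers of $t$.) Legendre's formula gives $v_p(d!/q_d!)=\sum_{i=1}^m\lfloor d/p^i\rfloor$. So $v_p(c_{j,k})$ is the sum of the $m$ numbers $\lfloor\frac{j+k}{p^i}\rfloor-\lfloor\frac j{p^i}\rfloor-\lfloor\frac k{p^i}\rfloor\in\{0,1\}$, and
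\begin{equation}\label{carries}
0\le v_p(c_{j,k})\le m,\qquad v_p(c_{j,p^m})=0.
\end{equation}

\subsection{The lattices $U^{(m)}_n$}
Let $U$ be the enveloping algebra of $\frg=\mathfrak{gl}_2(\Qp)$, and denote the matrix units by $e=E_{12}$, $h_1=E_{11}$, $h_2=E_{22}$, $f=E_{21}$. Put
\[
e^{\dv k}=\frac{q_k!}{k!}e^k,\qquad h_i^{\dv k}=q_k!\binom{h_i}{k},\qquad f^{\dv k}=\frac{q_k!}{k!}f^k .
\]
The products $u_\nu=e^{\dv{\nu_1}}h_1^{\dv{\nu_2}}h_2^{\dv{\nu_3}}f^{\dv{\nu_4}}$, $\nu\in\bbN^4$, form a basis of $U$. Let $U^{(m)}_n$ be the $\Zp$-span of the elements $p^{n|\nu|}u_\nu$. It increases with $m$.

We view $u\in U$ as a left invariant differential operator on $\bbG=\GL_{2,\Zp}$, and as the distribution $\phi\mapsto(u\phi)(1)$. The factorization
\begin{equation}\label{cell}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}1&t_1\\0&1\end{pmatrix}
\begin{pmatrix}1+t_2&0\\0&1+t_3\end{pmatrix}
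\begin{pmatrix}1&0\\t_4&1\end{pmatrix}
\end{equation}
defines coordinates $t=(\frac bd,\,a-1-\frac{bc}d,\,d-1,\,\frac cd)$ on the open subscheme where $d$ is invertible. They identify $\bbG(n)^\circ$ with the polydisc $|t_i|<p^{-n}$. The factors of $u_\nu$ are in the same order as those of \eqref{cell}, so \eqref{identities} gives
\begin{equation}\label{dual}
(u_\nu\phi)(1)=(\partial_t^{\dv\nu}\phi)\big|_{t=0}.
\end{equation}

\begin{lemma}\label{noeth}
$U^{(m)}_n$ is a left noetherian subring of $U$.
\end{lemma}

\begin{proof}
Multiplying the three matrices on the right of \eqref{cell} in any order gives a coordinate system on the open subscheme $\Omega\subset\bbG$ where $ad$ is invertible. Given $X\in\{e,h_1,h_2,f\}$, put the corresponding matrix last. Then $X^{\dv k}$ becomes $\partial_{t_i}^{\dv k}$ or $(1+t_i)^k\partial_{t_i}^{\dv k}$, and thus lies in the ring $\cD^{(m)}_\bbG(\Omega)$. Hence so does any product $u_\nu u_\mu$. Expand this product in the coordinates \eqref{cell} and evaluate at the identity. By \eqref{dual}, it is a $\Zp$-linear combination of the $u_\kappa$ with $|\kappa|\le|\nu|+|\mu|$. So $U^{(m)}_n$ is a ring.

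Its graded ring for the order filtration is the $\Zp$-subalgebra of $\Sym(\frg)$ generated by the elements $X_k=\frac{q_k!}{k!}(p^nX)^k$, with $X$ as before. By \eqref{carries}, $X_jX_{p^m}$ is a unit times $X_{j+p^m}$, so those with $k\le p^m$ suffice. The graded ring is therefore noetherian, and the lemma follows.
\end{proof}

\begin{prop}\label{limit}
$\Dan{n}=\varinjlim_m\widehat U^{(m)}_{n,\bbQ}$ as topological algebras.
\end{prop}

\begin{proof}
Let $\delta_\nu$ be the functional which extracts the coefficient of $t^\nu$. The strong dual of the space of functions on the polydisc $|t_i|<p^{-n}$ is the inductive limit, over $R>p^n$, of the Banach spaces
\[
E_R=\Big\{\sum\gamma_\nu\delta_\nu\;:\;|\gamma_\nu|R^{|\nu|}\to0\Big\}.
\]
By \eqref{dual}, $\widehat U^{(m)}_{n,\bbQ}$ has the same description with $R^{|\nu|}$ replaced by $w_\nu=p^{n|\nu|}\prod_i|q_{\nu_i}!|^{-1}$. By Legendre's formula, $w_\nu^{1/|\nu|}$ tends to $R_m=p^{\,n+1/(p^m(p-1))}$ as $|\nu|\to\infty$. So there are continuous inclusions $E_R\subset\widehat U^{(m)}_{n,\bbQ}\subset E_{R'}$ whenever $R>R_m>R'$. As $R_m$ decreases strictly to $p^n$, the two inductive limits coincide. The multiplications agree on the dense subalgebra $U$, hence everywhere by separate continuity.
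\end{proof}

\subsection{The central reduction}
The center of $U$ is the polynomial ring in
\[
z=h_1+h_2\qquad\text{and}\qquad C=ef-h_1(h_2+1),
\]
and $\theta_0$ is the character with $\theta_0(z)=\theta_0(C)=0$. Thus, if $S$ is one of the algebras $U$, $\widehat U^{(m)}_{n,\bbQ}$, $\Dan{n}$, then $S_{\theta_0}=S/(Sz+SC)$. No closure is taken here. In the last two cases the ideal will turn out to be closed.

\section{Differential operators on the smooth model}\label{smooth}

\subsection{A basis and a family of norms}
Cover $\bbX$ by $\Spec\Zp[x]$ and $\Spec\Zp[y]$, with $xy=1$. Let $D_x$, $D_y$ and $D_{xy}$ be the rings of sections of $\cD^{(m)}_\bbX$ over these two charts and over their intersection. Put
\[
A^{(m)}=H^0(\bbX,\cD^{(m)}_\bbX)=D_x\cap D_y,\qquad A=A^{(m)}\otimes\bbQ .
\]
The ring $A$ consists of the global differential operators on $\bbP^1_\Qp$ and does not depend on $m$. Let $\sD^{(m)}_\frX$ be the $p$-adic completion of $\cD^{(m)}_\bbX$, so that $\sD^\dagger_{\frX,\bbQ}=\varinjlim_m\sD^{(m)}_{\frX}\otimes\bbQ$.

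\begin{lemma}\label{basis}
{\rm(a)} $A^{(m)}$ has the $\Zp$-basis
\[
x^j\partial_x^{\dv d}\quad(0\le j\le d),\qquad y^j\partial_y^{\dv d}\quad(0\le j<d).
\]

{\rm(b)} $H^0(\frX,\sD^{(m)}_\frX)=\widehat A^{(m)}$.
\end{lemma}

\begin{proof}
Grade $D_{xy}$ by giving $x$ weight $1$ and $\partial_x$ weight $-1$. Then $y$ has weight $-1$ and $\partial_y=-x^2\partial_x$ has weight $1$. The operators $x^j\partial_x^{\dv d}$, with $j\in\bbZ$ and $d\in\bbN$, form a basis of $D_{xy}$. They have weight $j-d$, and those with $j\ge0$ span $D_x$. Thus $D_x$ is a graded submodule containing all elements of weight $\ge0$. Likewise $D_y$ is a graded submodule containing all elements of weight $\le0$. Hence $D_x\cap D_y$ is the sum of the part of $D_x$ of weight $\le0$ and the part of $D_y$ of weight $>0$. This is (a).

It also follows that
\[
0\lra A^{(m)}\lra D_x\oplus D_y\lra D_{xy}\lra0
\]
is exact. The sequence splits because $D_{xy}$ is free over $\Zp$, so it stays exact after completion. This gives (b).
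\end{proof}

From now on we write an operator $P\in A$ in the two forms
\begin{equation}\label{coeffs}
P=\sum_d a_d(x)\,\partial_x^{\dv d}=\sum_d b_d(y)\,\partial_y^{\dv d},
\end{equation}
with polynomials $a_d,b_d$ over $\Qp$. For real $s\ge0$ we put
\begin{equation}\label{norm}
\|P\|_s=\max_d|a_d|\,p^{sd}=\max_d|b_d|\,p^{sd}.
\end{equation}
Both maxima define norms on $D_{xy}\otimes\bbQ$, and for either of them an element of $D_{xy}$ of order $\le d$ has norm $\le p^{sd}$. This shows that the two are equal, and that $\|\cdot\|_s$ is submultiplicative.

The norm of $P$ is the largest norm of its weight components. Using the first maximum in weights $\le0$ and the second in weights $>0$, we see that the basis in \ref{basis} is orthogonal. So, for $n\in\bbN$, the ring
\[
A^{(m)}_n=\{P\in A:\|P\|_n\le1\}
\]
has as a basis the operators $p^{nd}x^j\partial_x^{\dv d}$ ($0\le j\le d$) and $p^{nd}y^j\partial_y^{\dv d}$ ($0\le j<d$). In particular $A^{(m)}_0=A^{(m)}$.

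\subsection{Comparison with the distribution algebras}
The right action $x\mapsto\frac{b+dx}{a+cx}$ of $\bbG$ on $\bbX$ induces the algebra homomorphism
\[
\xi:U\to A,\qquad e\mapsto\partial_x,\quad h_2\mapsto x\partial_x,\quad f\mapsto\partial_y,\quad h_1\mapsto y\partial_y=-x\partial_x.
\]
It kills $z$. It also kills $C$, since $\xi(ef)$ and $\xi(h_1(h_2+1))$ both multiply $x^k$ by $-k(k+1)$. Using \ref{basis}, define a $\Qp$-linear map $\sigma:A\to U$, independent of $m$ and $n$, by
\[
\sigma(x^j\partial_x^{j+k})=j!\binom{h_2}{j}e^k\quad(k\ge0),\qquad
\sigma(y^j\partial_y^{j+k})=j!\binom{h_1}{j}f^k\quad(k>0).
\]

\begin{prop}\label{section}
Let $m,n\in\bbN$.

{\rm(a)} One has $\xi\sigma={\rm id}$, $\;\xi(U^{(m)}_n)\subset A^{(m)}_n$ and $\;p^m\sigma(A^{(m)}_n)\subset U^{(m)}_n$.

{\rm(b)} The kernel of $\xi$ is $Uz+UC$.

{\rm(c)} The map $\xi$ induces isomorphisms of topological algebras
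\[
\big(\widehat U^{(m)}_{n,\bbQ}\big)_{\theta_0}\simeq\widehat A^{(m)}_{n,\bbQ},\qquad
\Dan{n}_{\theta_0}\simeq\varinjlim_m\widehat A^{(m)}_{n,\bbQ}.
\]
\end{prop}

\begin{proof}
(a) By \eqref{identities} we have $\xi\sigma={\rm id}$, and $\xi$ sends the four factors of $u_\nu$ to operators of the form $\partial_x^{\dv k}$, $y^k\partial_y^{\dv k}$, $x^k\partial_x^{\dv k}$, $\partial_y^{\dv k}$. Hence $\|\xi(u_\nu)\|_n\le p^{n|\nu|}$. The last inclusion follows from \eqref{carries} and \ref{noeth}, because
\[
\sigma(x^j\partial_x^{\dv{j+k}})=c_{j,k}^{-1}\,h_2^{\dv j}e^{\dv k},\qquad
\sigma(y^j\partial_y^{\dv{j+k}})=c_{j,k}^{-1}\,h_1^{\dv j}f^{\dv k}.
\]

(b) The elements $\phi(h_1,h_2)e^if^k$, with $\phi$ a polynomial, span $U$. If $i,k>0$, then
\[
e^if^k\equiv e^{i-1}h_1(h_2+1)f^{k-1}=(h_1-i+1)(h_2+i)\,e^{i-1}f^{k-1}\pmod{UC}.
\]
So modulo $UC$ we only need the elements with $i=0$ or $k=0$. Modulo $Uz$ we can eliminate either $h_1$ or $h_2$ from $\phi$. Thus $U=\sigma(A)+Uz+UC$, and (b) follows from $\xi\sigma={\rm id}$.

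(c) By (a), both $\xi$ and $\sigma$ extend continuously to the completions, and still $\xi\sigma={\rm id}$. We determine the kernel of the extension of $\xi$. The left ideal $K=U^{(m)}_n\cap\ker\xi$ of $U^{(m)}_n$ is finitely generated by \ref{noeth}. Applying (b) to its generators, we find $N$ such that
\begin{equation}\label{bounded}
p^NK\subset U^{(m)}_nz+U^{(m)}_nC .
\end{equation}
By (a), $1-\sigma\xi$ maps $U^{(m)}_n$ into $p^{-m}K$. Hence
\[
(1-\sigma\xi)(p^{n|\nu|}u_\nu)=v_\nu z+v'_\nu C\qquad\text{with }v_\nu,v'_\nu\in p^{-N-m}U^{(m)}_n .
\]
If $u=\sum\gamma_\nu p^{n|\nu|}u_\nu$, with $\gamma_\nu\to0$, is killed by $\xi$, then
\[
u=(1-\sigma\xi)(u)=\Big(\sum\gamma_\nu v_\nu\Big)z+\Big(\sum\gamma_\nu v'_\nu\Big)C,
\]
and both series converge. So the kernel is generated by $z$ and $C$. By \ref{limit}, the same holds in the limit over $m$. In both cases $\sigma$ provides the continuous inverse.
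\end{proof}

Let $U^{(m)}_{\theta_0}$ be the image of $U^{(m)}_0$ in $U_{\theta_0}$, and $\widehat U^{(m)}_{\theta_0}$ its $p$-adic completion.

\begin{thm}\label{thm-0}
{\rm(a)} The map $\xi$ induces an injection $\widehat U^{(m)}_{\theta_0}\hra H^0(\frX,\sD^{(m)}_\frX)$ whose cokernel is killed by $p^m$. In particular, it becomes an isomorphism after tensoring with $\bbQ$.

{\rm(b)} The map $\xi$ induces an isomorphism of topological $\Qp$-algebras
\[
\Dan{0}_{\theta_0}\;\simeq\;H^0(\frX,\sD^\dagger_{\frX,\bbQ}).
\]
\end{thm}

\begin{proof}
(a) By \ref{section}(a) and (b), $\xi$ identifies $U^{(m)}_{\theta_0}$ with a subring of $A^{(m)}$ containing $p^mA^{(m)}$. Its $p$-adic topology is therefore the induced one. So its completion is its closure in $\widehat A^{(m)}$, which contains $p^m\widehat A^{(m)}$. Now use \ref{basis}(b).

(b) The space $\frX$ is noetherian, so \ref{basis}(b) gives $H^0(\frX,\sD^\dagger_{\frX,\bbQ})=\varinjlim_m\widehat A^{(m)}_\bbQ$. Apply \ref{section}(c) with $n=0$.
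\end{proof}

\begin{rem}
In \cite{PSS} the integral central reduction is written as a tensor product over the center of $U(\mathfrak{gl}_2(\Zp))$. That ring surjects onto our $U^{(m)}_{\theta_0}$, with kernel killed by $p^N$, by \eqref{bounded}. So the two agree after completing and inverting $p$. For the integral injectivity in (a) one has to divide out this torsion, as we did. For example, let $p$ be odd and $m\ge1$. Then $\binom zp=\sum_i\binom{h_1}i\binom{h_2}{p-i}$ lies in $U^{(m)}_0\cap\ker\xi$. But the character $p\cdot{\rm tr}$ of $\frg$ induces a homomorphism from the tensor product to $\Fp$, and it sends $\binom zp$ to $\binom{2p}p\equiv2$.
\end{rem}

\section{Logarithmic differential operators on the semistable models}

\subsection{The components of the special fiber}
The scheme $\bbX_n$ is regular and integral, with generic fiber $\bbP^1_\Qp$. By a {\it coordinate of depth $k$} we mean a rational function
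\[
t=(x-\alpha)/p^k\qquad\text{or}\qquad t=(y-\alpha)/p^k,\qquad\alpha\in\Zp .
\]

\begin{lemma}\label{components}
The local rings of $\bbX_n$ at the generic points of its special fiber are the rings $\Zp[t]_{(p)}$, where $t$ runs through the coordinates of depth $\le n$.
\end{lemma}

\begin{proof}
We use induction on $n$. We show at the same time that the schemes $\Spec\Zp[t]$, for $t$ of depth $n$, are open in $\bbX_n$ and together contain all smooth $\Fp$-points. The case $n=0$ is clear. The blow-up of $\Spec\Zp[t]$ in the point $(p,t-\beta)$, $\beta\in\Zp$, has the chart $\Spec\Zp[(t-\beta)/p]$. Its special fiber is the exceptional line minus the node. These charts account for all new components of $\bbX_{n+1}$, and for all coordinates of depth $n+1$. On the old components the generic local rings are unchanged, and all $\Fp$-points are now nodes.
\end{proof}

\subsection{Global sections as a unit ball}
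We recall the definition of the sheaf $\cD^{(m)}_{\bbX_n}$. On the locus where $\bbX_n$ is smooth over $\Zp$ it is Berthelot's sheaf. Near a node, with local equation $tt'=p$, it is the free $\cO_{\bbX_n}$-module on the operators $q_d!\binom{t\partial_t}{d}$, $d\in\bbN$. In particular it is locally free, and restriction to the generic fiber embeds
\[
B^{(m)}_n:=H^0(\bbX_n,\cD^{(m)}_{\bbX_n})
\]
into $A$. For $P\in A$, written as in \eqref{coeffs}, put
\begin{equation}\label{lognorm}
\|P\|_{\bbX_n}=\sup_{d,k,\alpha}\;p^{kd}\max\big\{|a_d(\alpha+p^kt)|,\,|b_d(\alpha+p^kt)|\big\}.
\end{equation}
Here $d\in\bbN$, $0\le k\le n$, $\alpha\in\Zp$, and the Gauss norms are taken in $\Qp[t]$.

\begin{lemma}\label{ball}
$B^{(m)}_n=\{P\in A:\|P\|_{\bbX_n}\le1\}$.
\end{lemma}

\begin{proof}
The scheme $\bbX_n$ is normal and the sheaf is locally free. So $P\in A$ extends to $\bbX_n$ if and only if it lies in the stalk at each generic point of the special fiber. By \ref{components}, these stalks are the modules $\bigoplus_d\Zp[t]_{(p)}\partial_t^{\dv d}$, with $t$ of depth $k\le n$. For $t=(x-\alpha)/p^k$ we have
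\[
P=\sum_dp^{-kd}a_d(\alpha+p^kt)\,\partial_t^{\dv d},
\]
and similarly for $y$. A polynomial over $\Qp$ lies in $\Zp[t]_{(p)}$ exactly when its Gauss norm is $\le1$.
\end{proof}

\begin{prop}\label{estimate}
Let $s=n\frac{p-1}{p+1}$. For all $P\in A$ one has
\[
\|P\|_s\;\le\;\|P\|_{\bbX_n}\;\le\;\|P\|_n .
\]
\end{prop}

\begin{proof}
Substituting $\alpha+p^kt$ into a polynomial does not increase its Gauss norm. This gives the second inequality.

For the first, let $P\ne0$ and let $d$ be the largest index with $|a_d|p^{sd}=\|P\|_s$. Multiplying $P$ by a scalar, we may assume $|a_d|=1$. Then $\|P\|_s=p^{sd}$, and $|a_i|<1$ for all $i>d$, since $s\ge0$. Now rewrite $P$ in the coordinate $y$. The operator $\partial_x^{\dv i}$ lies in $D_{xy}$ and has leading term $(-y^2)^i\partial_y^{\dv i}$. So the terms $a_i\partial_x^{\dv i}$ with $i<d$ contribute nothing to $b_d$, and those with $i>d$ contribute multiples of $p$. Therefore
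\[
b_d(y)\equiv(-1)^dy^{2d}a_d(1/y)\pmod{p\,\Zp[y,y^{-1}]}.
\]
This says that the reductions of $a_d$ and $(-1)^db_d$ glue to a non-zero section of $\cO(2d)$ on $\bbP^1_\Fp$. Such a section has $2d$ zeros. At one of the $p+1$ rational points it thus vanishes to an order $\mu\le\frac{2d}{p+1}$.

In other words, there are $g\in\{a_d,b_d\}$ and $\alpha\in\Zp$ such that the coefficient of $t^\mu$ in $g(\alpha+t)$ is a unit. Then
\[
\|P\|_{\bbX_n}\ge p^{nd}\,|g(\alpha+p^nt)|\ge p^{n(d-\mu)}\ge p^{sd}=\|P\|_s. \qedhere
\]
\end{proof}

\subsection{The two inclusions}

\begin{thm}\label{thm-n}
For $n\ge0$ and $n'=\lfloor n\frac{p-1}{p+1}\rfloor$, the isomorphism $U_{\theta_0}\simeq A$ and its inverse extend to continuous injective algebra homomorphisms
\[
\Dan{n}_{\theta_0}\;\hra\;\varinjlim_m H^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge_\bbQ\;\hra\;\Dan{n'}_{\theta_0}.
\]
\end{thm}

\begin{proof}
The norms $\|\cdot\|_s$ increase with $s$. So \ref{ball} and \ref{estimate} give inclusions $A^{(m)}_n\subset B^{(m)}_n\subset A^{(m)}_{n'}\subset A^{(m)}_0$, and hence continuous homomorphisms
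\[
\widehat A^{(m)}_{n,\bbQ}\lra\widehat B^{(m)}_{n,\bbQ}\lra\widehat A^{(m)}_{n',\bbQ}\lra\widehat A^{(m)}_{0,\bbQ}.
\]
To see that the first two arrows are injective, we show that the first two spaces inject into the last one. They are the completions of $A$ for $\|\cdot\|_n$ and $\|\cdot\|_{\bbX_n}$. Let $\|\cdot\|$ be either of these norms. By \eqref{norm} and \eqref{lognorm}, it is a supremum of seminorms $\rho$, each of which is bounded by a multiple of $\|\cdot\|_0$. Suppose that $(P_i)$ is a Cauchy sequence for $\|\cdot\|$ with $\|P_i\|_0\to0$. For every $\rho$,
\[
\rho(P_i)=\lim_j\rho(P_i-P_j)\le\sup_{j\ge i}\|P_i-P_j\|.
\]
Hence $\|P_i\|\to0$, which proves the injectivity.

All these maps extend the identity of $A$, so they are compatible with change of $m$. Pass to the inductive limit, which preserves injectivity, and apply \ref{section}(c) for $n$ and for $n'$.
\end{proof}

The following complement is obtained by counting zeros at every depth instead of only once.

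\begin{prop}\label{sharper}
For $n\ge1$, Proposition~\ref{estimate} holds with
\[
s=s_n:=n-\tfrac{2}{p+1}\big(1+p^{-1}+\dots+p^{1-n}\big),
\]
and Theorem~\ref{thm-n} holds with any integer $n'$ such that $0\le n'\le s_n$. One has $s_n>n-1$ if $p$ is odd, and $s_n>n-2$ if $p=2$.
\end{prop}

\begin{proof}
As $s_n\ge0$, we can choose $d$, $g$, $\alpha$, $\mu$ for this value of $s$ exactly as in the proof of \ref{estimate}. The coefficient of $t^j$ in $g(\alpha+pt)$ has valuation $\ge j$, with equality for $j=\mu$. So $g(\alpha+pt)=p^vg_1(t)$, where $|g_1|=1$, $v\le\mu$, and the reduction of $g_1$ has degree $\le\mu$. This reduction vanishes to order $\le\mu/p$ at some point of $\Fp$, and we repeat the step with $g_1$ at that point. After $n$ steps we have found $\beta\in\Zp$ with
\[
|g(\beta+p^nt)|\ge p^{-\mu(1+p^{-1}+\dots+p^{1-n})}.
\]
Since $\mu\le\frac{2d}{p+1}$, it follows that $\|P\|_{\bbX_n}\ge p^{s_nd}=\|P\|_{s_n}$. The proof of \ref{thm-n} used only that $0\le n'\le s$. Finally, $s_n>n-\frac{2p}{p^2-1}$, which gives the last assertion.
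\end{proof}

\end{document}
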